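# Cutting glass with fat convex sets: the sharp dependence on fatness

Claude

*Autonomous unpublished manuscript*

**Abstract.** De Berg, Kar, Khan and Kundu proved that among any $n$ disjoint $\varepsilon$-fat convex sets in the plane, $\Omega(\varepsilon n)$ can be separated by guillotine cuts. We improve this to $n\,2^{-O(\sqrt{\log(1/\varepsilon)})}$ and show that the new bound is optimal up to the constant in the exponent.

## 1. Introduction

A *body* is a nonempty bounded open convex set in the plane. A *family* is a finite set of pairwise disjoint bodies. A line *splits* a family if it misses every member and has members on both sides. A family is *separable* if it has at most one member, or if some line splits it into two separable families. Let $\operatorname{sep}(F)$ be the largest size of a separable subfamily of $F$. A body is *$\varepsilon$-fat* if, for some $r$, it contains a disk of radius $r$ and is contained in a disk of radius $r/\varepsilon$. Logarithms are binary, and all implicit constants are absolute.

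**Previous results.** Urrutia asked in 1996 whether $\operatorname{sep}(F)=\Omega(n)$ for every family of $n$ bodies. Pach and Tardos [5] disproved this with $n$ segments of which only $O(n^{\log_3 2})$ can be separated. For $\varepsilon$-fat bodies they proved the bound $\Omega(\varepsilon^2n)$ when the sizes are similar, and $\Omega_\varepsilon(n/\log n)$ in general. Linear bounds for axis-parallel squares appear in [1, 4].

The best previous bound for fat bodies of arbitrary sizes is due to de Berg, Kar, Khan and Kundu [2, Theorem 1]:
$$\operatorname{sep}(F)=\Omega(\varepsilon n).$$
More recently, Gajjala, Raman and Ray [3] showed that the answer for axis-parallel rectangles and axis-parallel cuts is $\Theta(n/\log^*n)$. Their result does not cover bodies of arbitrary orientations.

**New results.** We determine the dependence on $\varepsilon$.

**Theorem 1.** *There are constants $C,c>0$ with the following properties.*

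*(a) For $0<\varepsilon\le 1/2$, every family $F$ of $n$ $\varepsilon$-fat bodies, of arbitrary sizes, satisfies*
$$\operatorname{sep}(F)\ge n\,2^{-C\sqrt{\log(1/\varepsilon)}}.$$

*(b) For every sufficiently small $\varepsilon$ and every $n\ge1/\varepsilon$, there is a family $F$ of $n$ $\varepsilon$-fat parallelograms of similar size with*
$$\operatorname{sep}(F)\le n\,2^{-c\sqrt{\log(1/\varepsilon)}}.$$

Thus the factor $\varepsilon$ in [2] can be replaced by $\varepsilon^{o(1)}$. The argument of [2] uses fatness only through a local packing number $\lambda$. Any guarantee in terms of $\lambda$ alone must lose a power of $\lambda$, since the Pach–Tardos example has $\lambda\le n$.

The theorem also applies to segments, and shows that the Pach–Tardos example needs coordinates with $\Omega(\log^2 n)$ bits.

**Corollary 2.** *Among any $n$ disjoint closed segments or convex polygons with vertices in $\{1,\dots,U\}^2$, where $U\ge2$, at least $n\,2^{-O(\sqrt{\log U})}$ can be separated.*

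*Proof.* The pairwise distances are at least $1/(\sqrt2U)$. So the open $1/(4U)$-neighbourhoods are disjoint, and they are $1/(4U^2)$-fat. Apply Theorem 1(a). ∎

We do not improve the explicit constants of [2] for disks and squares, or its bound in dimension $d\ge3$. Section 8 shows that a polynomial loss is unavoidable when $d\ge3$.

**Outline.** The core case consists of needles of similar thickness whose left ends lie in one narrow window and whose right ends lie in another. The line through a needle can damage other needles in either window. Section 3 shows how to cut groups of needles apart when they interfere with each other in only one window. Section 4 alternates between the two windows. With windows of width $2^{-\Theta(N)}$, where $N\approx\sqrt{\log(1/\varepsilon)}$, this takes $O(N)$ steps and loses a constant factor per step on average. Sections 5 and 6 reduce the general problem to the core case, and Section 7 proves part (b).

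The randomly shifted quadtree in Section 6 is used as in [1, 2, 4]. Lemma 8 extends the idea from [2] of cutting one body away from a quadtree cell by a slanted line. The recursive substitution in Section 7 follows [5], with a gadget designed to tolerate large perturbations.

## 2. Preliminaries

A subfamily of a separable family is separable. We say that nonempty disjoint subfamilies $G_1,\dots,G_k$ of a family can be *cut apart* if $k=1$, or if some line splits their union without dividing any $G_i$, and the $G_i$ on each side can be cut apart. In that case, any union of separable subfamilies of the $G_i$, one from each, is separable.

We identify a nonvertical line with an affine function of $x$. The words "above" and "below" are strict. The projection of a body $K$ to the $x$-axis is written $(l_K,r_K)$.

If two disjoint bodies meet a common vertical line, they are separated by a nonvertical line. We write $K\prec K'$ if $K$ is the lower one. This linearly orders any family met by one vertical line. We use the following fact throughout: if $K\prec K'$, and $(x,y)\in\overline K$ and $(x,y')\in\overline{K'}$, then $y\le y'$. The inequality is strict if either point lies in the body itself.

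Let $v_K$ be the supremum of the lengths of the vertical chords of $K$. Chord length is concave in $x$, so the chord at $x\in(l_K,r_K)$ has length at least
$$v_K\,\frac{\min(x-l_K,\ r_K-x)}{r_K-l_K}.\tag{1}$$
An $\varepsilon$-fat body contains a disk of diameter $\varepsilon\operatorname{diam}K$, so it has $v_K\ge\varepsilon\operatorname{diam}K$.

## 3. Cutting from one side

In this section all bodies meet a common vertical line. Each body $K$ has a positive weight and an assigned nonvertical line $s_K$, called its *spine*.

A *stack* is a sequence $X_1,\dots,X_k$ of nonempty disjoint subfamilies, called *blocks*, with the following property.

**(S)** If $K\in X_i$ and $\sigma\in X_j$, then $K\cap\{x\le r_\sigma\}$ lies below $s_\sigma$ when $i<j$, and above $s_\sigma$ when $i>j$.

A block $X$ of a stack is *layered* if it has a partition into nonempty *layers* $Y_1,\dots,Y_q$, each carrying less than a quarter of its weight, such that the following holds. For each $1\le p<q$, put $X^-=Y_1\cup\dots\cup Y_p$ and $X^+=X\setminus X^-$. Then there are lines $t^+$ and $t^-$ satisfying:

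**(L1)** $X^+$ lies above $t^+$, and $X^-$ lies below $t^-$.

**(L2)** A member $K$ of an earlier block lies below both lines if $r_K\le r_\gamma$ for some $\gamma\in X^-$. A member $K$ of a later block lies above both lines if $r_K\le r_\gamma$ for some $\gamma\in X^+$.

These definitions are symmetric under exchanging up and down. They are also preserved when whole blocks are deleted.

**Lemma 3.** *Suppose each of the $k$ blocks of a stack is a singleton or is layered. Then at least $k/6$ blocks have subfamilies, each carrying at least a quarter of its block's weight, that can be cut apart.*

*Proof.* We obtain at least $(k+3)/6$ blocks by induction. For $1\le k\le3$, take one block. For $k\ge4$, choose $\sigma\in X_2\cup\dots\cup X_{k-1}$ with $r_\sigma$ maximal, say $\sigma\in X_i$.

If $2<i<k-1$, then by (S) the line $s_\sigma$ separates $X_2,\dots,X_{i-1}$ from $X_{i+1},\dots,X_{k-1}$. These two stacks have $k-3$ blocks in total, and induction gives the claim.

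Otherwise, by symmetry, assume $i=k-1$. The family $W=X_2\cup\dots\cup X_{k-2}$ lies below $s_\sigma$ and in $\{x\le r_\sigma\}$. It suffices to find a line with $W$ below it and at least a quarter of the weight of $X_k$ above it. Induction then gives at least $1+k/6$ blocks.

*Suppose $X_k=\{T\}$.* If $r_T\le r_\sigma$, use $s_\sigma$. Otherwise, by (S), the point $(r_\sigma,s_\sigma(r_\sigma))$ is vertically below $T$, so some line $\ell$ through this point has $T$ above it. If the slope of $\ell$ is at most that of $s_\sigma$, then $\ell\ge s_\sigma$ for $x\le r_\sigma$, and $\ell$ works. If not, then $\ell\ge s_\sigma$ for $x\ge r_\sigma$. Together with (S), this puts all of $T$ above $s_\sigma$, and $s_\sigma$ works.

*Suppose $X_k$ is layered.* If its members with $r_K\le r_\sigma$ carry at least half its weight, use $s_\sigma$. Otherwise let $Y_p$ be the first layer containing a body $\gamma$ with $r_\gamma>r_\sigma$. The later layers carry more than a quarter of the weight, and the line $t^+$ for this $p$ works. ∎

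When the blocks have very different weights, we use the next lemma instead.

**Lemma 4.** *Suppose every block $X_i$ of a stack is layered and has an interval $I_i$ and a line $f_i$ such that:*

1. *any two of the intervals are equal or disjoint, and $r_K\in I_i$ for all $K\in X_i$;*
2. *if $K\in X_j$ and $r_K\le\sup I_i$, then $K$ lies below $f_i$ when $j<i$ and above $f_i$ when $j>i$.*

*Then some of the blocks have subfamilies that can be cut apart and together carry at least a quarter of the total weight.*

*Proof.* For each interval, list the blocks having that interval in stack order. Keep those in odd positions or those in even positions, whichever weigh more. From each kept block delete the first and last layers. At least a quarter of the weight remains.

It suffices to show that any collection of at least two of these reduced blocks is split by a line that divides none of them. Let $I$ be the rightmost interval occurring in the collection.

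If two of its blocks have interval $I$, then a discarded block $X_i$ with interval $I$ lies between them, and $f_i$ works.

Otherwise let $X$ be its unique block with interval $I$. Every member of $X$, including those in the deleted layers, extends farther right than all members of the other blocks in the collection. If the collection contains a block earlier than $X$, use the line $t^+$ of $X$ for $p=1$. Otherwise use $t^-$ for $p=q-1$. ∎

## 4. Bodies spanning a strip

**Proposition 5.** *Let $N\ge1$ be an integer, $\rho=2^{-2N-3}$ and $h>0$. Suppose every member $K$ of a family $F$ satisfies*
$$l_K\in(-\rho,0],\qquad r_K\in[1,1+\rho),\qquad h/2\le v_K<h,\qquad K\subset\{|y|\le2^{N^2}h\}.$$
*Then $\operatorname{sep}(F)\ge2^{-O(N)}|F|$.*

The proof occupies this section.

### 4.1 Set-up

Let $s_K$ pass through a leftmost and a rightmost point of $\overline K$. Over $[l_K,r_K]$ this line lies in $\overline K$, so
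$$|y-s_K(x)|<h\quad\text{for all }(x,y)\in K.\tag{2}$$
By (1), the chord of $K$ at $x=1/2$ has length at least $h/8$. In particular, $|F|\le16\cdot2^{N^2}$.

Give every body weight 1. Whenever we discard some members of a set, we multiply the weights of its remaining members by the common factor that restores its total weight. We call this factor the *cost* of the operation. We will end with a separable family in which every body has weight $2^{O(N)}$. Its total weight is $|F|$, so this proves the proposition.

The procedure works in *rounds*. The input to a round consists of:

- a subfamily $G$;
- windows $L=(\alpha-|L|,\alpha]$ and $R=[\beta,\beta+|R|)$, with $\alpha\le0$, $\beta\ge1$ and $|L|,|R|\le\rho$, such that $l_K\in L$ and $r_K\in R$ for all $K\in G$;
- a number $w\ge4h$ such that the values $s_K(\beta)$, for $K\in G$, lie in an interval of length $w$.

The first round has $G=F$, $L=(-\rho,0]$, $R=[1,1+\rho)$ and $w=4h\cdot2^{N^2}$. Within a round, write $a_K=s_K(\alpha)$ and $b_K=s_K(\beta)$.

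For an affine function $f$ and a number $u>0$, put $g=\max(8|L|u,4h)$. Then
$$f(\alpha)\ge g/2\ \text{ and }\ f(\beta)\le2u\quad\Longrightarrow\quad f\ge h\text{ on }L.\tag{3}$$
Indeed, each value of $f$ on $L$ equals $(1+\tau)f(\alpha)-\tau f(\beta)$ for some $0\le\tau\le|L|$. This is at least $g/2-2|L|u\ge g/4\ge h$. The mirror statement holds for $R$.

To *bin a set by $a$ at scale $g$*, divide the real line into consecutive half-open intervals of length $g$. Keep the bodies whose $a$-values lie in the odd intervals, or those in the even intervals, whichever weigh more. The kept bodies belonging to one interval form a *bin*; empty bins are ignored. This costs at most 2, and $a$-values in different bins differ by at least $g$. Binning by $b$ is defined in the same way.

### 4.2 Forming blocks

An *iteration* has input $(X,w,I,J)$. Here the $b$-values of $X$ lie in an interval of length $w\ge4h$. The half-open interval $I$ is obtained from $R$ by $J$ halvings, and it contains $r_K$ for every $K\in X$. A round begins with the iteration $(G,w,R,0)$.

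Put
$$w'=\max(8|L|w,\,4h),\qquad w''=\max(8|R|w',\,4h),$$
so that $w\ge w'\ge w''$. Bin $X$ by $a$ at scale $w'$. Treat each bin $Z$ independently, with its own copies of $I$ and $J$, as follows.

**Step 1.** If $w=4h$, keep a heaviest member of $Z$, declare it a singleton block, and stop processing $Z$.

This costs at most 48. Both the $a$-values and the $b$-values of $Z$ lie in intervals of length $4h$. By (2), the disjoint chords at $x=1/2$ therefore lie in an interval of length $6h$, which gives $|Z|\le48$.

**Step 2.** If $J\ge N$, put $j=0$ and go to Step 3. Otherwise choose $\sigma\in Z$ with $r_\sigma$ maximal. Put $I^0=I$, and let $I^j$ be the half of $I^{j-1}$ containing $r_\sigma$. Since $\sum_{j\ge1}1/(4j^2)<1/2$, one of the following holds.

- For some $1\le j\le N$, the bodies with $r_K\in I^{j-1}\setminus I^j$ carry at least a fraction $1/(4j^2)$ of the weight of $Z$.
- The bodies with $r_K\in I^N$ carry at least half the weight of $Z$. In this case put $j=N$.

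Keep those bodies, replace $I$ by the corresponding interval, and increase $J$ by $j$. This costs at most $4j^2$. We always have $J<2N$. If $j<N$, then the maximality of $r_\sigma$ gives
$$r_\sigma\ge\sup I\quad\text{for the new interval }I.\tag{4}$$

**Step 3.** Bin the remaining bodies by $b$ at scale $w''$. If every bin carries less than a quarter of the resulting weight, declare their union a block. Its layers are these bins in increasing order of $b$, its *interval* is $I$, and its *depth* is $J$. Otherwise keep only a heaviest bin $Y$ and run the iteration $(Y,w'',I,J)$. This step costs at most 8.

The recursion ends, because $w$ decreases geometrically until it equals $4h$. The *envelope* of a block is the bin $Z$ from the iteration that declared the block, as it was before Steps 1–3.

### 4.3 The blocks form a stack

**Lemma 6.** *Ordered by their $a$-values, the envelopes form a stack, and hence so do the blocks. Every block declared in Step 3 is layered.*

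*Proof.* Step 3 continues with at most one bin. So any two envelopes lie in different $a$-bins of some iteration. Let $u,u'$ be the values of $w,w'$ in that iteration. The $b$-values of the two envelopes lie in a common interval of length $u$, and their $a$-values differ by at least $u'$. Moreover, $u'$ is at least the value of $w'$ in the iteration that declared either block.

Let $K$ be in the earlier envelope and $K'$ in the later one. Then $a_K<a_{K'}$, so $K\prec K'$. By (3), $s_{K'}-s_K\ge h$ on $L$. With (2), this proves (S) at points with $x\le\alpha$. At points with $\alpha\le x\le r_\sigma$, property (S) follows from the order $\prec$, because $s_\sigma$ lies in $\overline\sigma$ there.

Now let $X$ be a block declared in Step 3 of an iteration with parameters $w,w',w''$, and fix $p$. Choose $b^*$ at least $w''/2$ above all $b$-values of $X^-$ and at least $w''/2$ below all $b$-values of $X^+$. Define the lines $t^\pm$ by
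$$t^\pm(\beta)=b^*,\qquad t^+(\alpha)=\min_{\gamma\in X}a_\gamma-\frac{w'}2,\qquad t^-(\alpha)=\max_{\gamma\in X}a_\gamma+\frac{w'}2 .$$
Let $t$ be either line. We have $|a_\gamma-t(\alpha)|\le2w'$ for all $\gamma\in X$. So the mirror version of (3) gives, throughout $R$,
$$s_\gamma\ge t+h\quad(\gamma\in X^+),\qquad s_\gamma\le t-h\quad(\gamma\in X^-).\tag{5}$$

For $\gamma\in X^+$ we have $a_\gamma-t^+(\alpha)\ge w'/2$ and $b_\gamma-b^*\le w$. So (3) gives $s_\gamma\ge t^++h$ on $L$. By (5), the same holds on $R$, and hence between the two windows. By (2), $\gamma$ lies above $t^+$. The other half of (L1) is symmetric.

For (L2), let $K$ be in an earlier block, with $r_K\le r_\gamma$ for some $\gamma\in X^-$. Take $u,u'$ for these two blocks as above. Then
$$t(\alpha)-a_K\ge u'-w'/2\ge u'/2,\qquad b^*-b_K\le u.$$
By (3), $t\ge s_K+h$ on $L$. Also $t(\beta)\ge b_\gamma+h\ge b_K+h$, since $K\prec\gamma$. So by (2), the set $K\cap\{x\le\beta\}$ lies below $t$. The rest of $K$ lies below $s_\gamma$ by (S), and therefore below $t$ by (5). The statement for later blocks is symmetric. ∎

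### 4.4 Ending a round

Every layered block has depth at least 1. Using $\sum1/(4J^2)<1/2$ again, one of two cases occurs.

*Case A: for some $J<N$, the layered blocks of depth $J$ carry at least a fraction $1/(4J^2)$ of the weight.* Keep these blocks. Their intervals are equal or disjoint. For each of them, Step 2 of the last iteration had $1\le j<N$, so its envelope contains a body $\sigma$ satisfying (4). Since the envelopes form a stack, $s_\sigma$ can serve as the line $f_i$ in Lemma 4. Apply that lemma. The total cost is at most $16J^2$.

*Case B: the singleton blocks and the layered blocks of depth at least $N$ together carry at least half the weight.* Keep these blocks, and then discard those carrying less than a fraction $1/(2|F|)$ of their total weight. The remaining block weights lie in $O(\log(2|F|))=O(N^2)$ dyadic ranges. Keep the range of greatest total weight and apply Lemma 3. The total cost is $O(N^2)$.

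In both cases we obtain pieces that can be cut apart. A body in a piece of a layered block of depth $J$ has paid $O(J^2)$ for this. A body in a singleton block has paid $O(N^2)$.

Pieces from singleton blocks are final. Now consider a piece of a layered block with interval $I$. Its $a$-values lie in an interval of length $w'$, where $w'$ is taken from its last iteration. Reflect the piece by $x\mapsto1-x$ and start a new round on it. The new left and right windows are the reflections of $I$ and $L$, and the new parameter is $w'$.

### 4.5 The total cost

Follow one body through its successive iterations $i=1,2,\dots$, across all rounds. Let $w_i$ and $j_i$ be the values of $w$ and $j$ in iteration $i$, with $j_i=0$ if Step 1 applies. The sequence $(w_i)$ is nonincreasing.

We claim that $w_{i+2}\le w_i''$. If the round continues after iteration $i$, then already $w_{i+1}=w_i''$. If it ends, then $w_{i+1}=w_i'$ and the new left window has length at most $|R|$, so $w_{i+2}\le w_{i+1}'\le w_i''$.

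The windows used in iteration $i$ incorporate all halvings from earlier rounds, and the current round makes fewer than $2N$ halvings. Hence
$$64|L||R|\le64\rho^2\,2^{2N-(j_1+\dots+j_i)}=2^{-2N-(j_1+\dots+j_i)}.$$
Since $w_i''=\max(64|L||R|w_i,4h)$, we get
$$w_{i+2}\le\max\bigl(2^{-2N-(j_1+\dots+j_i)}\,w_i,\ 4h\bigr).\tag{6}$$
So the whole procedure terminates. The final bodies form a separable family, because the pieces in every round can be cut apart.

Suppose a final body went through $D$ iterations. The depth reached in a round is the sum of that round's values $j_i$, which is at most the product of the corresponding $1+j_i$. Multiplying all costs, the body's weight is at most
$$O(N^2)\cdot2^{O(D)}\prod_{i=1}^D(1+j_i)^4.\tag{7}$$

Put $E=\max(D-3,0)$. For $i\le E$ we have $w_{i+2}>4h$, since iteration $i+2$ is not the last. Multiplying (6) over these $i$, and using $w_2\le w_1=4h\cdot 2^{N^2}$, gives
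$$2NE+\sum_{k=1}^Ek\,j_{E+1-k}\le2N^2.$$
Thus $E\le N$. For $k\le N$ we have $1+j\le(N/k)(1+kj/N)\le(N/k)e^{kj/N}$. Therefore
$$\prod_{i=1}^E(1+j_i)\le\frac{N^E}{E!}\,e^{2N}\le e^{3N}.$$
At most three further factors $1+j_i$ remain, each at most $1+N$. So (7) is $2^{O(N)}$, and Proposition 5 follows. ∎

## 5. Clusters

Fix $\varepsilon\le1/2$ and put $\Lambda=\log(1/\varepsilon)$. A *cluster* is a family of $\varepsilon$-fat bodies that, after a translation and scaling, all meet the open unit disk and have diameter at least $1/8$.

A cluster has $O(\varepsilon^{-2})$ members. To see this, shrink each body to diameter $1/8$ about one of its points in the unit disk. The shrunken bodies contain disjoint disks of radius $\varepsilon/16$, all inside the disk of radius $9/8$.

**Lemma 7.** *Every cluster $F$ satisfies $\operatorname{sep}(F)\ge2^{-O(\sqrt\Lambda)}|F|$.*

*Proof.* Put $M=7/\varepsilon$.

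*Case 1: at least half the bodies have diameter at most $10M$.* Losing a factor $O(\Lambda)$, keep one dyadic range of diameters and rescale it to $[1,2)$. All bodies now lie within distance 10 of the origin. Losing a factor 2, and exchanging the axes if necessary, assume $r_K-l_K\ge1/2$ for all $K$.

Put $N=\lceil\sqrt{\log(10/\varepsilon)}\,\rceil$ and $\rho=2^{-2N-3}$. By pigeonholing, for some $\alpha,\beta$ a fraction $\Omega(\rho^2)$ of the bodies have $l_K\in(\alpha-\rho/4,\alpha]$ and $r_K\in[\beta,\beta+\rho/4)$. Keep these, and note that $\beta-\alpha\ge1/4$. Since $\varepsilon\le v_K\le2$, a further loss of $O(\Lambda)$ gives $h/2\le v_K<h$ for a common $h>\varepsilon$.

After the affine change $x\mapsto(x-\alpha)/(\beta-\alpha)$, which preserves separability, Proposition 5 applies. The total loss is $O(\Lambda^2)\,2^{O(N)}=2^{O(\sqrt\Lambda)}$.

*Case 2: at least half the bodies have diameter greater than $10M$.* In each of them choose a point $p$ in the unit disk and a point $q$ with $|q-p|\ge\frac13\operatorname{diam}K$. Losing a factor 4 and rotating, assume that $q-p$ always makes an angle of at most $\pi/4$ with $(-1,0)$.

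Then $l_K\le1-2M$ and $r_K>-1$, and $K$ meets the segment $\{-1\}\times[-3,3]$. By (1), its chord at $x=-M$ has length at least $\varepsilon(M-1)\ge6$.

Order these bodies as $K_1\prec\dots\prec K_m$. If $m\le2$, one body suffices. Otherwise keep the $K_i$ with $i$ even and $i<m$. Their chords at $x=-1$ lie within $[-3,3]$, and their chords at $x=-M$ are at mutual distance at least 6. Let $s_K$ join a rightmost point of $\overline K$ to a point of $K$ on the line $x=-M$.

We check that the kept bodies form a stack of singletons. Let $K\prec\sigma$, the other order being symmetric, and let $z=(x,y)\in K$ with $x\le r_\sigma$. If $x\ge-M$, then $(x,s_\sigma(x))\in\overline\sigma$, so $z$ is below $s_\sigma$. If $x<-M$, let $f$ be the line through $z$ and a point of $K$ with abscissa $-1$. By convexity, $f$ passes through the chord of $K$ at $-M$. So $s_\sigma-f$ is at least 6 at $-M$ and at most 6 at $-1$. It is therefore positive at $x$, and again $z$ is below $s_\sigma$.

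Lemma 3 now gives $\operatorname{sep}(F)=\Omega(|F|)$. ∎

## 6. Proof of Theorem 1(a)

We first show that a square can be added to a separable family at constant cost.

**Lemma 8.** *Let $S$ be separable, and let $B$ be an open axis-parallel square disjoint from its members. Then there is $S'\subseteq S$ with $|S'|\ge|S|/8$ such that $S'\cup\{B\}$ is separable.*

*Proof.* Each $K\in S$ is separated from $B$ by a line through a corner of $B$. Translate and reflect so that this corner is the origin and $B$ lies in the quadrant $\{x\le0,\,y\le0\}$. Then $K$ misses this quadrant. By convexity, $K$ lies in $\{x>0\}$, or lies in $\{y>0\}$, or meets both positive half-axes.

This gives eight classes: four of bodies lying beyond a given side of $B$, and four of bodies meeting both outward half-axes at a given corner. Let $S'$ be a largest class.

For a side class, first cut along that side. For a corner class, any line separating two members crosses both outward half-axes, and so misses $B$. Thus the cuts separating $S'$ leave $B$ intact, in a region with only one member of $S'$. One more cut separates these two. ∎

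Let $F$ be a family of $n$ $\varepsilon$-fat bodies.

**A shifted quadtree.** Assume all bodies lie in $(0,T)^2$, where $T$ is a power of two that is at least eight times every diameter. Take the root square $(-u,2T-u)\times(-v,2T-v)$, with $u,v$ independent and uniform in $[0,T)$. A *cell* is the root or an open square obtained from it by repeated quartering.

For a body $K$, let $s$ be the power of two with $4\operatorname{diam}K\le s<8\operatorname{diam}K$. With probability at least $(3/4)^2$, the body $K$ lies in a cell $Q_K$ of side $s$. Fix a shift for which at least $n/2$ bodies have such a cell, and discard the other bodies.

For a cell $Q$, define
$$A(Q)=\{K:\ Q\subseteq Q_K,\ K\cap Q\ne\emptyset\}.$$
Each $A(Q)$ is a cluster, so $|A(Q)|=O(\varepsilon^{-2})$. Also $K\in A(Q_K)$, and $A(\text{root})=\emptyset$.

**Clusters of equal size.** Let $k$ run downward through the powers of two, from the largest one not exceeding $\max_Q|A(Q)|$ to 1. At stage $k$, as long as some $A(Q)$ has at least $k$ unassigned members, assign $k$ of them to a new *packet*.

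Every body is eventually assigned, and there are $O(\Lambda)$ stages. So the packets of some stage $k$ contain $n'=\Omega(n/\Lambda)$ bodies in total. Keep only these bodies, and restrict every $A(Q)$ to them. There are $n'/k$ packets, each contained in some $A(Q)$. When stage $k$ began, every $A(Q)$ had fewer than $2k$ unassigned members. Hence now
$$|A(Q)|<2k\quad\text{for every cell }Q.$$

**Marking cells.** List the bodies by a preorder traversal of their cells $Q_K$. For each cell $Q$, the bodies with $Q_K\subseteq Q$ are consecutive in this list. Mark $Q_K$ for every $(16k)$-th body, and then mark the lowest common ancestors of all pairs of these cells. This marks at most $n'/(8k)$ cells. Finally mark the root. The marked cells are closed under taking lowest common ancestors.

Discard $A(Q)$ for every marked $Q$. This removes at most $n'/4$ bodies. So at least $n'/(2k)$ packets retain at least $k/2$ members. Call these packets *good*.

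For a remaining body $K$, the cell $Q_K$ is unmarked. Take the smallest marked cell containing $Q_K$, and call its child containing $Q_K$ the *home* of $K$.

By closure under lowest common ancestors, a child $P$ of a marked cell contains at most one maximal marked cell, possibly $P$ itself. Denote it by $B(P)$, and put $B(P)=\emptyset$ if there is none. Three facts follow.

1. *Fewer than $32k$ bodies have home $P$.* They satisfy $Q_K\subseteq P$ and $Q_K\not\subseteq B(P)$. The bodies satisfying these two conditions occupy at most two intervals of the list, and none of them has a marked cell.
2. *A body $K$ with home $P$ misses $B(P)$.* Otherwise $Q_K\supseteq B(P)$, so $K$ belongs to $A(B(P))$ and was discarded.
3. *The remaining members of a packet share a home.* Let $K,K'\in A(Q)$ be two of them. Their cells both contain $Q$, so we may assume $Q_K\subseteq Q_{K'}$. If a marked cell $B$ satisfied $Q_K\subseteq B\subseteq Q_{K'}$, then $K'$ would belong to $A(B)$ and would have been discarded.

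By facts 1 and 3, each home has at most 64 good packets. So at least $n'/(128k)$ homes have a good packet. In each such home $P$, apply Lemma 7 to the remaining members of one good packet. If $B(P)\ne\emptyset$, then also apply Lemma 8, which fact 2 permits. We select in this way a family $S_P$ of at least $k\,2^{-O(\sqrt\Lambda)}$ bodies that is separable together with $B(P)$.

**Combining the selections.** We show, working upward through the marked cells $Q$, that the selected bodies with $Q_K\subseteq Q$ form a separable family. Cut along the two midlines of $Q$, which miss all these bodies. In each child $P$, separate the members of $S_P$, if any, from one another and from $B(P)$. Then apply the induction hypothesis inside $B(P)$.

At the root we obtain a separable family of size at least
$$\frac{n'}{128k}\cdot k\,2^{-O(\sqrt\Lambda)}=n\,2^{-O(\sqrt\Lambda)}.\qquad∎$$

## 7. Proof of Theorem 1(b)

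For $0<\delta\le10^{-3}$, put $\eta=\delta/100$. Consider the four segments $y=g_i(x)$, $x\in[l_i,r_i]$, given by this table.

| $i$ | $g_i(x)$ | $l_i$ | $r_i$ |
|---|---|---|---|
| 1 | $0$ | $0$ | $1+2\delta$ |
| 2 | $x+\delta$ | $0$ | $1$ |
| 3 | $10(x+\delta)$ | $-2\delta$ | $1$ |
| 4 | $\frac14+\frac{12}{\delta}(1+\delta-x)$ | $0$ | $1+\delta$ |

A body $K$ has *type $i$* if $l_K\in[l_i-\eta,l_i]$, $r_K\in[r_i,r_i+\eta]$, and $|y-g_i(x)|\le\eta$ for all $(x,y)\in K$.

**Lemma 9.** *Any bodies $K_1,\dots,K_4$ of types $1,\dots,4$ are pairwise disjoint, and no line splits them.*

*Proof.* For $i<j$ we check that $g_j-g_i>2\eta$ on the common $x$-range of $K_i$ and $K_j$.

- If $j\le3$, this range has $x\ge-\eta$, so $g_j-g_i\ge\delta-\eta$.
- If $j=4$ and $i\in\{2,3\}$, it has $x\le1+\eta$, so $g_4>12$ and $g_i<11$.
- If $j=4$ and $i=1$, it has $x\le1+\delta+\eta$, so $g_4\ge0.13$.

So the bodies are disjoint and $K_1\prec K_2\prec K_3\prec K_4$. All four meet the line $x=1/2$. A splitting line $\ell$ would therefore be nonvertical, with $K_1$ below it and $K_4$ above it.

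If $K_2$ is above $\ell$, then so is $K_3$. The bodies $K_1$ and $K_3$ give $\ell(0)\ge-\eta$ and $\ell(-2\delta)\le-10\delta+\eta$. Hence $\ell(1)>4$. But $K_2$ gives $\ell(1)\le1+\delta+\eta$, a contradiction.

If $K_2$ is below $\ell$, then $K_2$ and $K_1$ give $\ell(1)\ge1$ and $\ell(1+2\delta)\ge-\eta$. Hence $\ell(1+\delta)\ge(1-\eta)/2$. But $K_4$ gives $\ell(1+\delta)\le\frac14+\eta$, again a contradiction. ∎

The tolerance $\eta$ is a constant fraction of $\delta$. This lets us iterate the gadget while shrinking $\delta$ by only a constant factor per level.

Fix $D\ge1$ and put $\delta_t=1000^{-t}$. We construct families $F_{D+1},F_D,\dots,F_1$ such that every $K\in F_t$ satisfies
$$l_K\in[-3\delta_t,0],\qquad r_K\in[1,1+3\delta_t],\qquad K\subset\{|y|\le20/\delta_t\}.\tag{8}$$
Let $F_{D+1}$ consist of the single rectangle $(0,1)\times(-1,1)$. Given $F_{t+1}$, use the table with $\delta=\delta_t$ to define the affine maps
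$$\Phi_i(x,y)=\Bigl(\xi,\ g_i(\xi)+\tfrac12\delta_{t+1}^2\,y\Bigr),\qquad\text{where }\xi=l_i+(r_i-l_i)x.$$
Put $F_t=\bigcup_{i=1}^4\Phi_i(F_{t+1})$.

Here $\eta=10\delta_{t+1}$ and $r_i-l_i\le2$. So by (8), every member of $\Phi_i(F_{t+1})$ has type $i$. It follows that the members of $F_t$ are disjoint and satisfy (8). By Lemma 9, a separable subfamily of $F_t$ meets at most three of the four copies of $F_{t+1}$. Consequently
$$|F_1|=4^D,\qquad\operatorname{sep}(F_1)\le3^D.$$

The members of $F_1$ are parallelograms lying in a fixed bounded region. Each has horizontal extent at least 1 and vertical sides of length
$$2\prod_{t=1}^D\tfrac12\delta_{t+1}^2=2^{-O(D^2)}.$$
So they have similar size and are $2^{-C_0D^2}$-fat, for a constant $C_0\ge2$.

Given small $\varepsilon$, take $D=\lfloor\sqrt{\log(1/\varepsilon)/C_0}\rfloor$. For $n\ge1/\varepsilon\ge4^D$, choose $n$ bodies from $\lceil n/4^D\rceil$ disjoint translates of $F_1$. A separable subfamily has at most $3^D$ members in each translate. Its size is therefore at most $2(3/4)^Dn$, which proves part (b). ∎

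## 8. Higher dimensions

Theorem 1(a) has no analogue in $\mathbb R^d$ for $d\ge3$, where the cuts are hyperplanes. The following is a quantitative form of the classical obstruction by skew lines (cf. [6]).

**Proposition 10.** *For $d\ge3$ and every $m\ge3$, there are $m$ disjoint $\Omega(m^{-9})$-fat convex bodies in $\mathbb R^d$ no three of which are separable. Hence the fraction that can be guaranteed for $\varepsilon$-fat bodies is $O(\varepsilon^{1/9})$.*

*Proof.* In $\mathbb R^3\subseteq\mathbb R^d$, put $p_i=(0,0,i)$ and $u_i=(1,i,i^2)$ for $1\le i\le m$. The lines $p_i+\mathbb Ru_i$ have pairwise distances $(i-j)^2/|u_i\times u_j|\ge1/(3m^4)$. Let $K_i$ be the open $1/(6m^4)$-neighbourhood in $\mathbb R^d$ of the segment $\{p_i+tu_i:|t|\le C_1m^3\}$, where $C_1$ is a large constant. These bodies are disjoint and $\Omega(m^{-9})$-fat.

Suppose a hyperplane splits three of them. It meets $\mathbb R^3$ in a plane, with unit normal $\nu$, that separates two of the points $p_i$. So every $p_i$ is within distance $m$ of this plane. The plane misses three of the segments, so
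$$|\nu_1+\nu_2i+\nu_3i^2|\le\frac1{C_1m^2}$$
for three distinct values of $i$. Lagrange interpolation gives $|\nu|=O(1/C_1)$, a contradiction for large $C_1$. Taking disjoint translates gives arbitrarily large families with separable fraction at most $2/m$. ∎
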